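\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fW}{\mathfrak{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Sheaves on $\bP^2$ and a single theta series]{Sheaves on $\bP^2$, Harder--Narasimhan polygons and a single theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

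\begin{abstract}
The generating function of virtual Poincar\'e polynomials of moduli stacks of semi-stable sheaves on $\bP^2$ is shown, for every rank, to be a single indefinite theta series divided by an explicit infinite product. The same formula holds for the stack of sheaves whose Harder--Narasimhan polygon lies below any given concave polygon. It replaces the sum of generalized Appell functions and the division by the blow-up function in Manschot's formula. Two consequences are derived. An Atiyah--Bott recursion holds on $\bP^2$ in degrees up to a quarter of the dimension. Moreover, for every positive-dimensional moduli space of rank at least two, the exact degree is determined in which the Betti numbers first differ from their stable values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moduli spaces of semi-stable sheaves on the projective plane are a testing ground for both algebraic geometry and gauge theory. Dr\'ezet and Le Potier \cite{DLP} determined when they are non-empty, and their topological invariants are the coefficients of the Vafa--Witten partition function \cite{VW}. The Betti numbers were computed for rank 1 by Ellingsrud and Str\o mme \cite{ES} and for rank 2 by Yoshioka \cite{Yos}. Manschot \cite{M} found a closed expression for every rank $r$, using Mozgovoy's formula for ruled surfaces \cite{Moz}, wall-crossing \cite{Joy} and the blow-up formula. It is a sum of generalized Appell functions times theta quotients, indexed by the $2^{r-1}$ compositions of $r$, and divided by a theta function of the lattice $A_{r-1}$.

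Much of the related work concerns modular properties \cite{Ale,AMP,CM,Tod}. The expression for arbitrary rank in \cite{Ale} again involves a sum over compositions and the blow-up function. There are also an algorithm based on scattering diagrams \cite{Bou} and gauge-theoretic derivations in low rank \cite{FK,KPT}. Coskun and Woolf \cite{CW} showed that the Betti numbers stabilize as $c_2\to\infty$, and Mandal \cite{Man} made this effective. Finer information is hard to extract from the known closed expression, since many of its apparent poles cancel.

In this note we sum that expression and extend it to unstable sheaves. Let $p$ be any concave polygon from $(0,0)$ to $(r,c)$. Theorem \ref{thm:main} states that the sheaves with Harder--Narasimhan polygon below $p$ have the generating function
\[
\frac{\text{a monomial}\times\Lambda(t,q)}{\prod_{m\ge1}(1-q^m)^{r(r-1)/2}\;\theta(t)\,\theta(t^2)\cdots\theta(t^r)} .
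\]
Here $\Lambda$ is one sum of signed monomials over the lattice points of a cone. The polygon enters $\Lambda$ only through a shift, and the straight line gives the semi-stable sheaves. We draw the following consequences.
\begin{itemize}
\item The generating function has poles only at torsion points of order at most $r$. The rational BPS invariants and the Euler numbers are given by sums of the same kind. The identities among Appell functions implied by the blow-up formula, proved analytically for $r=3$ in \cite{BMR}, receive an analytic proof for all $r$.
\item Consider the stack of sheaves of slope $\mu$ whose Harder--Narasimhan slopes lie in $(\mu-\frac32,\mu+\frac32]$. Its virtual Poincar\'e series agrees with $\prod_{m\geq1}(1-t^m)^{-3}$ up to a quarter of the dimension (Theorem \ref{thm:AB}). This is an analogue for $\bP^2$ of the recursion of Atiyah and Bott for curves \cite{AB}. For related conjectures on one-dimensional sheaves see \cite{GW}.
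\item For $r\ge2$, the Betti number $b_{2i}$ has its stable value for $i\le N$ and not for $i=N+1$, where $N$ is an explicit minimum over exceptional bundles (Theorem \ref{thm:range}). For discriminant $\Delta\ge\frac78$ one has $r\Delta-r\le N\le r\Delta-\frac38r$. Mandal's range is about $r\Delta-\frac12r^2$ and assumes $\gcd(r,c)=1$. The ranges for rank 1 and rank 0 are in \cite{ES} and \cite{Yua}.
\end{itemize}
The series $\Lambda$ is not free of cancellations, and we do not obtain a manifestly positive formula. The constant $\frac14$ in the second item is proved to be optimal only for odd $r$.

The proof takes Manschot's formula as input. We recognize it as one value of a sum over the affine Weyl group which does not depend on its argument. The summand is modelled on Negu\c t's elements of the shuffle algebra \cite{Neg}, with an elliptic kernel as in \cite{FO}. The evaluation of such sums at geometric progressions goes back to Macdonald \cite{Mac2}.

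Section \ref{sec:sheaves} introduces the stacks and recalls the formula of \cite{M}. Section \ref{sec:gen} proves the new formula. Section \ref{sec:poles} studies its poles and derives the Atiyah--Bott recursion, and Section \ref{sec:range} determines the stable range. The appendix gives explicit expressions in low rank.

\section{Semi-stable sheaves on $\bP^2$ and Harder--Narasimhan polygons}
\label{sec:sheaves}

We work over $\bC$ and write the class of a sheaf $E$ on $\bP^2$ as $\gamma=(r,c,n)$. Here $r\geq 1$ is the rank, $c$ the degree, and
\[
n=-\chi(E(-1))=c_2-\tfrac12c(c+1).
\]
These three integers are additive. The slope is $\mu=c/r$, and the discriminant is given by $r\Delta=n+\frac c2+\frac{c^2}{2r}$. By Riemann--Roch,
\begin{equation}\label{eq:RR}
\chi(\gamma,\gamma')=rr'\left(1+\tfrac32(\mu'-\mu)+\tfrac12(\mu'-\mu)^2-\Delta-\Delta'\right).
\end{equation}
In particular $\chi(\gamma,\gamma)=r^2(1-2\Delta)=r^2-c^2-rc-2rn$.

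For a stack $\mathfrak X$ of finite type parametrizing sheaves of class $\gamma$, let $[\mathfrak X]\in\mathbb Q(w)$ be its virtual Poincar\'e function \cite{Joy}, with $[\mathbb A^1]=w^2$. We put $t=w^{-2}$ and
\[
P(\mathfrak X)=t^{-\chi(\gamma,\gamma)}[\mathfrak X],\qquad \CI(\mathfrak X)=t^{\chi(\gamma,\gamma)/2}P(\mathfrak X),
\]
and expand these around $t=0$. Let $\fM(\gamma)$ be the stack of Gieseker semi-stable sheaves and $\CM(\gamma)$ its moduli space. For primitive $\gamma$ the latter is smooth and projective, and $(1-t)P(\fM(\gamma))=\sum_i b_{2i}(\CM(\gamma))\,t^i$.

\begin{definition}
Let $p:[0,r]\to\mathbb R$ be concave, with $p(0)=0$ and $p(r)=c$. Let $\fM_p(\gamma)$ be the stack of torsion-free sheaves $E$ of class $\gamma=(r,c,n)$ such that $\deg E'\le p(\rk E')$ for all $E'\subset E$. We define
\[
\CI(\gamma,w;p)=\CI(\fM_p(\gamma)),\qquad H_p(t,q)=\sum_{n}\CI(\gamma,w;p)\,q^n .
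\]
We also set $d_k=\lfloor p(k)\rfloor$, and define $\lambda=\lambda(p)\in\bZ^r$ by $\lambda_k=d_k-d_{k-1}$.
\end{definition}

The condition says that the Harder--Narasimhan polygon of $E$ for $\mu$-stability lies below $p$. It is open and bounded \cite{HL,Sha}, and $H_p$ is a Laurent series in $q$ by the Bogomolov inequality. For linear $p$ we obtain the $\mu$-semi-stable sheaves, and we then write $H_p=H_{r,c}$.

For $b\in\bZ^r$ let $|b|=\sum b_i$, and let $\|b\|$ be the Euclidean norm. Put $\rho_i=\frac{r+1}2-i$, $\alpha_k=e_k-e_{k+1}$ and $\kappa=\binom r2$.

The stack $\fM_p(\gamma)$ depends on $p$ only through $\lambda$. We may therefore assume that $p$ is the least concave function with $p(k)\ge d_k$ for all $k$.

\begin{lemma}\label{lem:vertex}
Suppose that $p$ has a vertex $(k,d_k)$ with $0<k<r$. Let $p'$ and $p''$ be the two pieces of $p$, of rank and degree $(r',c')=(k,d_k)$ and $(r'',c'')=(r-k,c-d_k)$. Then there is a concave $p^-$ with $\lambda(p^-)=\lambda(p)-\alpha_k$, and
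\[
H_p=H_{p^-}+t^{\frac32(r''c'-r'c'')}H_{p'}H_{p''}.
\]
\end{lemma}

\begin{proof}
Lower the point $(k,d_k)$ by one and let $p^-$ be the least concave majorant of the resulting points. Then $p^-\le p$, and $p^-(k)<d_k$ because $(k,d_k)$ is a vertex. This gives $\lambda(p^-)$.

A sheaf in $\fM_p(\gamma)\setminus\fM_{p^-}(\gamma)$ has a polygon which passes through $(k,d_k)$, and hence has a vertex there. It is thus in a unique way an extension $0\to E'\to E\to E''\to0$ with $E'\in\fM_{p'}(\gamma')$ and $E''\in\fM_{p''}(\gamma'')$. Conversely, all Harder--Narasimhan slopes of such an $E'$ exceed those of $E''$, so every such extension occurs. For the same reason $\Ext^2(E'',E')=\Hom(E',E''(-3))^*=0$. The extensions therefore contribute
\[
t^{\chi(\gamma'',\gamma')}[\fM_{p'}(\gamma')][\fM_{p''}(\gamma'')].
\]
Finally, $\chi(\gamma'',\gamma')-\chi(\gamma',\gamma'')=3(r''c'-r'c'')$ by \eqref{eq:RR}.
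\end{proof}

For $0<|q|<1$ let $\varphi=\varphi(q)=\prod_{m\ge1}(1-q^m)$ and
\[
\theta(x)=\theta(x;q)=\varphi\prod_{m\ge0}(1-xq^m)(1-x^{-1}q^{m+1})=\sum_{m\in\bZ}(-1)^mq^{\binom m2}x^m .
\]
Thus $\theta(qx)=\theta(x^{-1})=-x^{-1}\theta(x)$. We abbreviate
\[
\pi_m=\frac{t^{m^2/2}}{\prod_{k=1}^m\theta(t^k)},\qquad C_m=\frac{\varphi^{3m-3}}{\prod_{k=1}^{m-1}\theta(t^k)},\qquad B=\sum_{a\in\bZ^r,\ |a|=0}q^{\|a\|^2/2}\,t^{\rho\cdot a}.
\]
In this notation the result of \cite[Section 4 and Proposition 4.1]{M}, applied to the first Chern class pulled back from $\bP^2$, reads as follows.

\begin{theorem}[Manschot]\label{thm:M}
One has
\[
B\,H_{r,c}=q^{-\frac c2-\frac{c^2}r}\sum_{r_1+\dots+r_\ell=r}\ \prod_{i=1}^\ell\pi_{r_i}C_{r_i}\ \sum_b q^{\|b\|^2/2}\,t^{\rho\cdot b}\prod_{i=1}^{\ell-1}\frac{Y_i^{\{cR_i/r\}}}{1-Y_i}.
\]
Here $r_i\geq 1$, $R_i=r_1+\dots+r_i$, and $\{\,\}$ is the fractional part. The vector $b\in\bZ^r$ has $|b|=c$ and is constant on the consecutive blocks of lengths $r_1,\dots,r_\ell$. Finally $Y_i=t^{-r_i-r_{i+1}}q^{b_{R_i}-b_{R_i+1}}$.
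\end{theorem}

\section{Generating functions for $\CI(\gamma,w;p)$}
\label{sec:gen}

Let $u\in\bZ^{r+1}$ have sum zero. If $i\mapsto i+u_i$ is a permutation of $\bZ/(r+1)\bZ$, let $\varepsilon(u)$ be its sign, and otherwise let $\varepsilon(u)=0$. Put
\[
Q(u)=\frac1{2(r+1)}\sum_{i=1}^{r+1}\left((i+u_i)^2-i^2\right).
\]
For any $\lambda\in\bZ^r$ with $|\lambda|=c$ we define
\begin{equation}\label{eq:Lambda}
\Lambda_\lambda(t,q)=\sum_{m,\,l}\varepsilon(u)\,t^{-|m|}\,q^{-Q(u)}\prod_{j>i+1}(-1)^{m_{ij}}q^{\binom{m_{ij}}2}\ \prod_{k=1}^{r-1}(-1)^{l_k}q^{\binom{l_k+1}2}.
\end{equation}
The sum runs over integers $m_{ij}$, $1\le i<j\le r$, and $l_k$, $1\le k<r$, subject to $-l_k\le m_{k,k+1}\le l_k$. We have set $|m|=\sum_{i<j} m_{ij}$ and
\[
u_i=-\lambda_i+\sum_{j>i}m_{ij}-\sum_{j<i}m_{ji}\quad(i\le r),\qquad u_{r+1}=c .
\]
Since $\sum_{i\le r}(u_i+\lambda_i)^2\le r\sum m_{ij}^2$, the quadratic part of the exponent of $q$ is at least $\frac1{2(r+1)}(\sum_{j>i+1}m_{ij}^2+\sum l_k^2)$. Hence $\Lambda_\lambda$ is holomorphic for $t\in\bC^*$ and $0<|q|<1$.

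\begin{theorem}\label{thm:main}
For all $r\ge1$ and $c\in\bZ$, and every concave $p$ with $\lambda(p)=\lambda$,
\begin{equation}\label{eq:main}
H_p(t,q)=\frac{(-1)^c\;t^{\frac12r^2+\rho\cdot\lambda}\;\Lambda_\lambda(t,q)}{\varphi(q)^{\kappa}\;\theta(t)\,\theta(t^2)\cdots\theta(t^r)} .
\end{equation}
In particular, $H_{r,c}$ is obtained for $\lambda_k=\lfloor kc/r\rfloor-\lfloor(k-1)c/r\rfloor$.
\end{theorem}

We denote the right hand side by $F_\lambda$, for arbitrary $\lambda\in\bZ^r$. We first write it as a sum over the affine Weyl group.

\subsection{A sum over the affine Weyl group}
The element $g=(\sigma,b)$ of $W_r=S_r\ltimes\bZ^r$ acts on $x\in(\bC^*)^r$ by $(gx)_i=q^{b_i}x_{\sigma(i)}$. Put
\[
\Theta(x)=\prod_i\theta(x_i),\qquad \zeta(z)=\frac{\theta(z/t)}{\theta(z)},\qquad y_k(x)=\frac{x_k}{t\,x_{k+1}},
\]
so that $\zeta(qz)=t\,\zeta(z)$. Define
\[
G_\lambda(x)=\frac{x^{-\lambda}\prod_{i<j}\zeta(x_i/x_j)}{\Theta(x)\prod_{k=1}^{r-1}(1-y_k(x))}=\frac{U_\lambda(x)}{D(x)},\qquad D(x)=\Theta(x)\prod_{i<j}\theta(x_i/x_j).
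\]
The numerator $U_\lambda=x^{-\lambda}\prod_{i<j}\theta(x_i/tx_j)\big/\prod_k(1-y_k)$ is holomorphic, and
\begin{equation}\label{eq:zeros}
U_\lambda(x)\ne0,\quad i<j,\quad x_i/x_j\in tq^\bZ\qquad\Longrightarrow\qquad j=i+1,\quad x_i=tx_{i+1}.
\end{equation}
We call $(Xt^{m-1},\dots,Xt,X)$ a \emph{string} of length $m$. Two telescoping products will be used repeatedly. Since $\theta(y)/(1-y)\to\varphi^3$ as $y\to1$,
\begin{equation}\label{eq:tele}
\frac{\prod_{i<j\le m}\zeta(x_i/x_j)}{\prod_{k<m}(1-y_k)}=C_m\ \text{ on a string},\qquad\prod_{i<j\le m}\zeta(t^{i-j})=\frac{\pi_1^m}{\pi_m}.
\end{equation}

\begin{proposition}\label{prop:const}
The sum $S_\lambda=\sum_{g\in W_r}G_\lambda(gx)$ is independent of $x$ and equals $\varphi^{-\kappa}\Lambda_\lambda$. Thus $F_\lambda=(-1)^ct^{\rho\cdot\lambda}\pi_rS_\lambda$.
\end{proposition}

\begin{proof}
The quotient $D(x)/D(gx)$ is a monomial, and
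\begin{equation}\label{eq:SD}
S_\lambda\,D(x)=\sum_g U_\lambda(gx)\,\frac{D(x)}{D(gx)} .
\end{equation}
The terms are holomorphic, and they are $O(|q|^{\|b\|^2/2}e^{C\|b\|})$ locally uniformly. So $S_\lambda$ is a $W_r$-invariant meromorphic function with at most simple poles along the zeros of $D$. A symmetric function cannot have a simple pole along $x_i=x_j$. By invariance there are then no poles along $x_i\in q^\bZ x_j$. Hence $S_\lambda\Theta$ is holomorphic and has the quasi-periodicity of $\Theta$. Comparison of Laurent coefficients shows that it is a constant multiple of $\Theta$.

To find the constant, note that $D=\prod_{i<j\le r+1}\theta(x_i/x_j)$ with $x_{r+1}=1$. Macdonald's identity for $A_r$ \cite{Mac} states that
\[
D(x)=\varphi^\kappa\sum_{u\in\bZ^{r+1},\ |u|=0}\varepsilon(u)\,q^{Q(u)}x^u .
\]
The exponent $u$ of the monomial $D(x)/D(gx)$ is given by
\[
u_{\sigma(i)}+\sigma(i)=i-|b|+(r+1)b_i,\qquad u_{r+1}=-|b| .
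\]
This is a bijection from $W_r$ to the set of $u$ with $\varepsilon(u)\ne0$. The substitution $x\mapsto gx$ preserves constant terms, so $D(gx)$ has constant term $\varphi^\kappa$. It follows that $D(x)/D(gx)=\varepsilon(u)q^{Q(u)}x^u$.

Now take constant terms in \eqref{eq:SD}, after replacing $x$ by $g^{-1}x$ in the term indexed by $g$. This gives
\[
\varphi^\kappa S_\lambda=\sum_u\varepsilon(u)\,q^{-Q(u)}\,[x^u]\,U_\lambda .
\]
The coefficient $[x^u]U_\lambda$ follows from the series for $\theta$ and from
\[
\frac{\theta(y)}{1-y}=\sum_{l\ge0}(-1)^lq^{\binom{l+1}2}\sum_{m=-l}^ly^m .
\]
The result is \eqref{eq:Lambda}.
\end{proof}

For $r=1$ the proposition says that
\begin{equation}\label{eq:rank1}
\sum_{X\in xq^\bZ}\frac{X^{-c}}{\theta(X;q)}=(-1)^cq^{-c(c+1)/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:ss}
If $\lambda_k=\lfloor kc/r\rfloor-\lfloor(k-1)c/r\rfloor$, then $F_\lambda=H_{r,c}$.
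\end{proposition}

\begin{proof}
Let $K=\Theta\,G_\lambda$, which is homogeneous of degree $-c$. Then
\begin{equation}\label{eq:STheta}
S_\lambda\,\Theta(x)=\sum_{\sigma,b}(-1)^{|b|}q^{(\|b\|^2-|b|)/2}\,(\sigma x)^b\,K(gx).
\end{equation}
Take $t$ generic, put $x_i=z\,t^{-\rho_i}$, and extract the coefficient of $z^0$. On the left we obtain $S_\lambda B$. On the right we obtain the terms with $|b|=c$, evaluated at $z=1$.

Consider a non-zero term. By \eqref{eq:zeros}, if $\sigma(1)=r_1$ then $\sigma(2)=r_1-1,\dots,\sigma(r_1)=1$, and $b_1=\dots=b_{r_1}$. Continuing in this way, we find a composition $r=r_1+\dots+r_\ell$ such that $\sigma$ reverses each block and $b$ is constant on each block. Thus $(\sigma x)^b=t^{-\rho\cdot b}$, and $gx$ consists of $\ell$ strings. We have $y_k(gx)=1$ inside a string and $y_{R_i}(gx)=Y_i$.

The factors of $K(gx)$ are now as follows. The pairs $i<j$ inside the strings, together with the denominators inside the strings, give $\prod C_{r_i}$. The pairs in different strings give $t^{2\rho\cdot b}\,\pi_r^{-1}\prod\pi_{r_i}$, by \eqref{eq:tele} and $\zeta(qz)=t\zeta(z)$. Since $\lambda=\mu(1,\dots,1)-\sum_k\{kc/r\}\alpha_k$, the monomial is
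\[
(gx)^{-\lambda}=q^{-c^2/r}\,t^{-\rho\cdot\lambda}\prod_ky_k(gx)^{\{kc/r\}} .
\]
Therefore $(-1)^ct^{\rho\cdot\lambda}\pi_rS_\lambda B$ is the right hand side of Theorem \ref{thm:M}.
\end{proof}

The other powers of $z$ in \eqref{eq:STheta} give, in the same way, the expressions of \cite{M} for the other lifts of the first Chern class to the blow-up. This proves their equality without using geometry.

\begin{proposition}\label{prop:product}
Let $\lambda=(\lambda',\lambda'')\in\bZ^{r'}\times\bZ^{r''}$, $c'=|\lambda'|$, $c''=|\lambda''|$ and $k=r'$. Then
\[
F_\lambda=F_{\lambda-\alpha_k}+t^{\frac32(r''c'-r'c'')}F_{\lambda'}F_{\lambda''}.
\]
\end{proposition}

\begin{proof}
Write $x=(x',x'')$ accordingly. The factor $1-y_k$ cancels in
\begin{equation}\label{eq:GG}
G_\lambda(x)-t^{-1}G_{\lambda-\alpha_k}(x)=t^{r''c'-r'c''}\,G_{\lambda'}(t^{r''}x')\,G_{\lambda''}(t^{-r'}x'')\,J(x',x''),
\end{equation}
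where
\[
J(x',x'')=\frac{\Theta(t^{r''}x')\,\Theta(t^{-r'}x'')}{\Theta(x)}\prod_{i\le k<j}\zeta(x_i/x_j).
\]
The function $J$ is invariant under $W_{r'}\times W_{r''}$. Summing \eqref{eq:GG} over $W_r$ gives
\[
S_\lambda-t^{-1}S_{\lambda-\alpha_k}=t^{r''c'-r'c''}S_{\lambda'}S_{\lambda''}\sum_{I}J(x_I,x_{I^c}),
\]
with $I$ running over the $k$-element subsets of $\{1,\dots,r\}$.

The last sum is constant, by the argument of Proposition \ref{prop:const}. We evaluate it at $x_i=zt^i$. As $\zeta(t)=0$, only $I=\{1,\dots,k\}$ contributes. For this $I$ the point $(t^{r''}x',t^{-r'}x'')$ is a permutation of $x$. So the sum is $\pi_{r'}\pi_{r''}/\pi_r$ by \eqref{eq:tele}.

It remains to note that $\rho\cdot\alpha_k=1$ and $\rho\cdot\lambda=\rho'\cdot\lambda'+\rho''\cdot\lambda''+\frac12(r''c'-r'c'')$, where $\rho'$ and $\rho''$ belong to the ranks $r'$ and $r''$.
\end{proof}

Theorem \ref{thm:main} now follows by induction on $r$ and on $\sum_kd_k$, which is bounded below for fixed $(r,c)$. If $p$ is linear we apply Proposition \ref{prop:ss}. Otherwise $p$ has a vertex, and we compare Lemma \ref{lem:vertex} with Proposition \ref{prop:product}. \qed

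\subsection{Rational invariants}
Let $\gcd(r_0,c_0)=1$. The Euler form is symmetric on classes of equal slope. The generating functions $h_{r,c}$ of the rational BPS invariants $\bar\Omega(\gamma,w)$ of \cite{M} are therefore given by
\[
\sum_{m\ge1}h_{mr_0,mc_0}X^m=\log H(X),\qquad H(X)=1+\sum_{m\ge1}H_{mr_0,mc_0}X^m .
\]

\begin{corollary}
Let $(r,c)=m(r_0,c_0)$, let $\lambda$ be as in Proposition \ref{prop:ss}, and put $\lambda^{(j)}=\lambda-\alpha_{r_0}-\alpha_{2r_0}-\dots-\alpha_{jr_0}$. Then
\[
h_{r,c}=\frac1m\sum_{j=0}^{m-1}F_{\lambda^{(j)}} .
\]
\end{corollary}

\begin{proof}
Write $F_{m,j}=F_{\lambda^{(j)}}$, $H_m=F_{m,0}$, $H_0=1$ and $A_m=F_{m,m-1}$. Proposition \ref{prop:product} gives $F_{m,j-1}=F_{m,j}+A_jH_{m-j}$ for $0<j<m$. Hence $F_{m,j}=\sum_{j<i\le m}A_iH_{m-i}$. For $j=0$ this says $H(X)=1/(1-A(X))$ with $A(X)=\sum A_iX^i$. Thus $\sum_jF_{m,j}=\sum_i iA_iH_{m-i}$ is the coefficient of $X^m$ in $X\frac{d}{dX}\log H(X)$.
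\end{proof}

\section{Poles and the Atiyah--Bott recursion}
\label{sec:poles}

From now on $r\ge2$. Let $\fW(\gamma)$ be the stack of torsion-free sheaves of class $\gamma$ whose Harder--Narasimhan slopes lie in the window $(\mu-\frac32,\mu+\frac32]$. By Serre duality, $\Ext^2$ vanishes between any two sheaves with slopes in this window. So $\fW(\gamma)$ is smooth of dimension $-\chi(\gamma,\gamma)$. The Harder--Narasimhan stratification for Gieseker stability gives, as in Lemma \ref{lem:vertex},
\begin{equation}\label{eq:HN}
P(\fW(\gamma))=\sum_{\gamma_1+\dots+\gamma_\ell=\gamma}t^{-\sum_{i<j}\chi(\gamma_i,\gamma_j)}\prod_{i=1}^\ell P(\fM(\gamma_i)).
\end{equation}
Here the $\gamma_i$ have slopes in the window and strictly decreasing reduced Hilbert polynomials. The exponent of $t$ is the codimension of the stratum. The following theorem turns \eqref{eq:HN} into a recursion for $P(\fM(\gamma))$ in a range of degrees.

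\begin{theorem}\label{thm:AB}
For every class $\gamma$ of rank $r\ge2$, the coefficients of $t^i$ in $P(\fW(\gamma))$ and in $\varphi(t)^{-3}$ agree for
\[
i\le-\tfrac14\chi(\gamma,\gamma)+\tfrac1{10}r^2+\tfrac34r .
\]
\end{theorem}

Put $\nu=\mu+\frac32$. Then $\fW(\gamma)=\fM_p(\gamma)$ for $p(x)=\min(\nu x,\ c-(\nu-3+\epsilon)(r-x))$ and small $\epsilon>0$. In particular
\begin{equation}\label{eq:dk}
d_k=\begin{cases}\lfloor\nu k\rfloor,&0\le k<r/2,\\ c-\lfloor(\nu-3)(r-k)\rfloor-1,&r/2<k<r.\end{cases}
\end{equation}
The reason for the theorem is that, for this polygon, the poles of \eqref{eq:main} at $q=t^k$ with $r/2<k<r$ disappear.

\begin{proposition}\label{prop:poles}
Let $0<|t|<1$.
\begin{enumerate}
\item[(a)] For every $\lambda$, the value of $(1-qt^{-r})F_\lambda$ at $q=t^r$ is $t^{(r^2-c^2-rc)/2}\,\varphi(t)^{-3}$.
\item[(b)] For the polygon of $\fW(\gamma)$, the function $S_\lambda$ vanishes at $q=t^k$ whenever $r/2<k<r$.
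\end{enumerate}
\end{proposition}

\begin{proof}
Let $q=t^k$ with $r/2<k\le r$, and put $j=r-k$. We evaluate $S_\lambda$ at $(zt,\dots,zt^k,z_1,\dots,z_j)$, with $z$ and the $z_i$ generic.

Let $x$ be a point of this orbit with $U_\lambda(x)\ne0$. It has $k$ coordinates in $zt^\bZ$, one in each class modulo $q^\bZ$. Send the position $i$ of such a coordinate to the position $i^-$ of the coordinate congruent to $x_i/t$. This is a $k$-cycle. By \eqref{eq:zeros}, either $i^-<i$, or $i^-=i+1$ and $x_{i+1}=x_i/t$. Starting from its smallest position, the cycle must therefore climb in steps of one until it closes. So these $k$ coordinates form a string. The product formula for $\theta$ gives
\begin{equation}\label{eq:base}
\prod_{i=0}^{k-1}\theta(Xt^i)=\frac{\varphi^k}{\varphi(t)}\,\theta(X;t),\qquad\prod_{i=1}^{k-1}\theta(t^i)=\varphi(t)^2\varphi^{k-3}.
\end{equation}

(a) Here $k=r$, and the non-zero terms are the strings $(Xt^{r-1},\dots,X)$ with $X\in zt^\bZ$. On such a string $x^{-\lambda}=X^{-c}\,t^{-\rho\cdot\lambda-c(r-1)/2}$. We apply \eqref{eq:tele} and \eqref{eq:base}, and then \eqref{eq:rank1} with base $t$. This gives
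\[
S_\lambda=(-1)^c\,t^{-\rho\cdot\lambda-c(c+r)/2}\,\varphi^r/\varphi(t).
\]
Since $\theta(t^r)/(1-qt^{-r})$ takes the value $\varphi^3$ at $q=t^r$, the claim follows.

(b) We can write $S_\lambda=\sum_v\sum_{X\in zt^\bZ}\sum_{a=0}^jT_a(X)$. Here $v$ runs over the $W_j$-orbit of $(z_1,\dots,z_j)$, and
\[
T_a(X)=G_\lambda(qv_1,\dots,qv_a,\ Xt^{k-1-a},\dots,Xt^{-a},\ v_{a+1},\dots,v_j).
\]
We fix $v$ and show that $f(X)=\theta(X;t)\sum_aT_a(X)$ vanishes identically.

The product of the $\zeta$'s between the string and one other coordinate telescopes. It is proportional to $X^{-1}$ for a coordinate before the string, and to $X$ for one after it. By \eqref{eq:base}, the factor $1/\Theta$ is proportional to $X^{-a}/\theta(X;t)$. Up to a factor independent of $X$, we thus have
\[
\theta(X;t)\,T_a(X)=\frac{X^{\,d_a-d_{a+k}+j-3a}}{(1-t^av_a/X)\,(1-X/(t^{a+1}v_{a+1}))}.
\]
The first factor of the denominator is absent for $a=0$, and the second for $a=j$.

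At $X=t^av_a$ the arguments of $T_a$ and $T_{a-1}$ coincide. Near this point $G_\lambda$ is a holomorphic function divided by $1-x_a/(qx_{a+k})$. The ratio $x_a/(qx_{a+k})$ equals $t^av_a/X$ for $T_a$, and $X/(t^av_a)$ for $T_{a-1}$. So the two residues cancel, and $f$ is a Laurent polynomial.

By \eqref{eq:dk}, the exponent in the numerator is
\[
\lfloor\nu a\rfloor+\lfloor\nu(j-a)\rfloor+[a<j]-2j-c,
\]
where a bracket is 1 if its condition holds and 0 otherwise. The denominator raises the order at $X=0$ by $[a>0]$, and lowers the degree at $X=\infty$ by $[a<j]$. Hence $f$ has order at least $\lfloor\nu j\rfloor+1-2j-c$ and degree at most $\lfloor\nu j\rfloor-2j-c$. So $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AB}]
Give $t$, $q$ and $x_i$ the weights $1$, $s=r/2$ and $s/2$. Let $\ord$ denote the least weight of a monomial in a series. It is additive on series with finitely many monomials below each weight, such as those in \eqref{eq:SD}, and it extends to their quotients.

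Since $s\ge1$, we have $\ord\theta(x_i)=\ord\theta(x_i/x_j)=0$ and $\ord\theta(x_i/tx_j)=-1$. Therefore, with $\beta_k=b_k-b_{k+1}$,
\[
\ord G_\lambda(gx)=\tfrac s2\|b\|^2-s\,b\cdot\lambda-\tfrac{sc}2+2\rho\cdot b-\kappa+\sum_k\max(0,1-s\beta_k).
\]
Let $\tau\in\mathbb R^r$ be the vector with partial sums $\frac32\min(k,r-k)$. Then
\[
\lambda=\mu(1,\dots,1)+\tau-\sum_k\epsilon_k\alpha_k,\qquad 0\le\epsilon_k\le1.
\]
In $\ord(t^{\rho\cdot\lambda}G_\lambda(gx))$ we may drop the terms $\epsilon_k(s\beta_k-1)+\max(0,1-s\beta_k)$, which are non-negative. Minimizing the rest over $b\in\mathbb R^r$, we obtain
\[
\ord\big(t^{\frac12r^2+\rho\cdot\lambda}S_\lambda\big)\ge\omega:=\frac r2+3\rho\cdot\tau-\frac s2\|\tau\|^2-\frac2s\|\rho\|^2-s\Big(\frac c2+\frac{c^2}{2r}\Big).
\]

The only factors in the denominator of \eqref{eq:main} which contain a monomial of negative weight are $1-qt^{-k}$ with $s<k\le r$. So all monomials of $H_p\prod_{s<k\le r}(1-qt^{-k})$ have weight at least $\omega$.

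Let $f=\sum f_n(t)q^n$ be a Laurent series in $q$ whose weights are bounded below by $\omega'$, and let $k>s$. Then $f|_{q=t^k}$ converges $t$-adically, and the term with $q^n$ in $f/(1-qt^{-k})$ is
\[
q^nt^{-kn}\,f|_{q=t^k}-q^n\sum_{m>n}f_m\,t^{k(m-n)} .
\]
The second part has weight at least $\omega'+k-s$. We apply this successively for $s<k<r$, where the first part vanishes by Proposition \ref{prop:poles}(b). We then apply it for $k=r$ and use Proposition \ref{prop:poles}(a). With $\chi=\chi(\gamma,\gamma)$, the result is
\[
\ord\Big(t^{\chi/2}q^n\big(P(\fW(\gamma))-\varphi(t)^{-3}\big)\Big)\ge\omega+\sum_{s<k\le r}(k-s).
\]

Now $s(n+\frac c2+\frac{c^2}{2r})=\frac14(r^2-\chi)$, and
\[
\rho\cdot\tau=\tfrac32\lfloor r^2/4\rfloor,\qquad\|\tau\|^2=\tfrac92\lfloor r/2\rfloor,\qquad\|\rho\|^2=\tfrac1{12}r(r^2-1).
\]
The sum $\sum(k-s)$ equals $r(r+2)/8$ for even $r$ and $(r+1)^2/8$ for odd $r$. For even $r$ we find that $P(\fW(\gamma))-\varphi(t)^{-3}$ has order at least
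\[
-\tfrac14\chi+\tfrac5{48}r^2+\tfrac34r+\tfrac13 .
\]
For odd $r$ the bound is larger than this by $\frac9{16}r-1>0$.
\end{proof}

For odd $r$ the coefficient $\frac14$ cannot be increased, whatever the additive constant. To see this, put $t=\xi^2$ and $q=\xi^r$, and evaluate $S_\lambda$ at $(z\xi,\dots,z\xi^r)$. As in Proposition \ref{prop:poles}, the non-zero terms are the strings of length $r$ ending in $X\in z\xi^\bZ$. They equal a fixed non-zero multiple of $X^e/\theta(X;\xi)$ for some $e\in\bZ$. So $S_\lambda\ne0$ by \eqref{eq:rank1}, while $\theta(t^r)=0$. If the theorem held with a larger coefficient, then $(1-qt^{-r})H_p$ would converge $\xi$-adically at this point, and \eqref{eq:main} would force $S_\lambda=0$.

\section{The stable range of the Betti numbers}
\label{sec:range}

The stable Betti numbers \cite{CW} are given by
\[
\sum_ib^{\rm st}_{2i}\,t^i=\frac{1-t}{\varphi(t)^3}=1+2t+6t^2+13t^3+29t^4+57t^5+\cdots .
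\]
Put $\delta=\Delta-\frac12$ and $\psi(x)=\frac12x(3-x)$. By \eqref{eq:RR},
\begin{equation}\label{eq:e}
e(\gamma,\gamma'):=\max\big(-\chi(\gamma,\gamma'),-\chi(\gamma',\gamma)\big)=rr'\big(\delta+\delta'+\psi(|\mu-\mu'|)\big).
\end{equation}
This equals $-\chi(\gamma,\gamma')$ if $\mu\ge\mu'$, and it is subadditive in each argument.

An exceptional bundle is a stable bundle $F$ with $\chi(F,F)=1$. Its rank and degree are coprime, and $\delta_F=-1/(2r_F^2)$. We use two facts from \cite{DLP,Dre86,Dre87}.
\begin{enumerate}
\item[(i)] The class of a semi-stable sheaf with $\delta<0$ is a multiple of the class of an exceptional bundle.
\item[(ii)] Let $x_F$ be the smaller solution of $\psi(x)=-\delta_F$. For each $\mu\in\mathbb Q$ there is an exceptional $F$ with $|\mu-\mu_F|<x_F$.
\end{enumerate}
Note that $x_F<1/(2r_F^2)$. A non-empty $\CM(\gamma)$ has positive dimension exactly when $\delta>0$. In that case we define
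\[
N(\gamma)=\min\big\{\,e(F,\gamma)\ :\ F\text{ exceptional},\ \lfloor\mu\rfloor\le\mu_F\le\lceil\mu\rceil\,\big\}.
\]
For $E\in\fM(\gamma)$, the number $e(F,\gamma)$ is $\dim\Ext^1(F,E)$ if $\mu_F\ge\mu$, and $\dim\Ext^1(E,F)$ otherwise, since the corresponding $\Hom$ and $\Ext^2$ vanish. So the minimum exists and is non-negative.

\begin{theorem}\label{thm:range}
Let $r\ge2$, and let $\CM(\gamma)$ have positive dimension. Let $b_{2i}$ be its intersection Betti numbers, which are the ordinary ones if $\gamma$ is primitive. Then
\[
b_{2i}=b_{2i}^{\rm st}\quad\text{for }i\le N(\gamma),\qquad b_{2i}<b_{2i}^{\rm st}\quad\text{for }i=N(\gamma)+1 .
\]
If $\Delta\ge\frac78$, then $N(\gamma)=r(\Delta-1+\frac32x_0-\frac12x_0^2)$, where $x_0$ is the distance from $\mu$ to $\bZ$.
\end{theorem}

For $i=1$ this is the counterpart of Dr\'ezet's computation of the Picard group \cite{Dre88}. For primitive $\gamma$ the cohomology is generated by tautological classes \cite{Bea}, so $2N(\gamma)+2$ is the degree of the first relation among the normalized generators.

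Let $L$ be a line bundle whose slope has distance $x_0$ from $\mu$. As $x_0\le\frac12$,
\begin{equation}\label{eq:L}
0\le N(\gamma)\le e(L,\gamma)=r\big(\delta-\tfrac12+\psi(x_0)\big)\le r\big(\delta+\tfrac18\big).
\end{equation}
If $F$ is exceptional and $x_0\le|\mu_F-\mu|\le2$, then $e(F,\gamma)\ge r_F\,e(L,\gamma)$ by \eqref{eq:e}. Hence
\begin{equation}\label{eq:allF}
e(F,\gamma)\ge N(\gamma)\quad\text{for all exceptional $F$ with }|\mu_F-\mu|\le2 .
\end{equation}

\begin{lemma}\label{lem:codim}
Let $\gamma=\gamma_1+\dots+\gamma_\ell$ with $\ell\ge2$, where the $\gamma_i$ are classes of semi-stable sheaves with slopes in $(\mu-\frac32,\mu+\frac32]$. Assume that $e(\gamma_i,\gamma_j)\ge0$ for $i\ne j$. Then $C:=\sum_{i<j}e(\gamma_i,\gamma_j)>N(\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:allF}, it suffices to find an exceptional $F$ with $|\mu_F-\mu|\le2$ and $e(F,\gamma)<C$.

Suppose first that some $\delta_k<0$. By (i), $\gamma_k$ is $m$ times the class of an exceptional $F$. Then
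\[
e(F,\gamma)\le\sum_ie(F,\gamma_i)=\frac1m\sum_{i\ne k}e(\gamma_k,\gamma_i)-m<C .
\]

Suppose now that all $\delta_i\ge0$. Choose $k$ with $r_k$ minimal, and choose $F$ for $\mu_k$ as in (ii). Then $r_F\le r_k$. Indeed, either $\mu_k=\mu_F$ and $r_F$ divides $r_k$, or $1/(r_kr_F)\le|\mu_k-\mu_F|<1/r_F^2$.

For $0\le y\le x\le3$ one has
\[
\psi(x+y)=\psi(x)+\psi(y)-xy,\qquad\psi(x-y)=\psi(x)+\psi(y)-y(3-x).
\]
Since $\psi(|\mu_k-\mu_F|)<-\delta_F$, it follows that $\delta_F+\psi(|\mu_i-\mu_F|)<\psi(|\mu_i-\mu_k|)$ for all $i$. Therefore
\[
e(F,\gamma)\le\sum_ie(F,\gamma_i)<r_k^2\delta_k+\sum_{i\ne k}r_kr_i\big(\delta_i+\psi(|\mu_i-\mu_k|)\big).
\]
As $r_k\le\sum_{i\ne k}r_i$, the right hand side is at most $\sum_{i\ne k}e(\gamma_k,\gamma_i)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Write $N=N(\gamma)$. We first show that $\fW(\gamma)\setminus\fM(\gamma)$ has codimension exactly $N+1$. For a stratum in \eqref{eq:HN} with factors $E_i$, one has $\Hom(E_i,E_j)=\Ext^2(E_i,E_j)=0$ for $i<j$. So $e(\gamma_i,\gamma_j)=-\chi(\gamma_i,\gamma_j)\ge0$. By Lemma \ref{lem:codim}, every unstable stratum has codimension at least $N+1$.

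For the converse, let $F$ attain the minimum $N$, and assume that $\mu_F\ge\mu$. On $\fW(\gamma)$ we have $\Ext^2(F,E)=0$. So $R\Hom(F,E)$ is locally represented by a map of vector bundles $V_0\to V_1$ with $\rk V_1-\rk V_0=N$. The locus $Z$ where $\Hom(F,E)\ne0$ is disjoint from $\fM(\gamma)$. Being determinantal, it has codimension at most $N+1$ if it is non-empty.

To find a point of $Z$, take the direct sum of copies of $\CO(\lfloor\mu\rfloor)$ and $\CO(\lceil\mu\rceil)$ which has rank $r$ and degree $c$. It has $\Delta\le0$. Since $r\ge2$, we can keep one summand $\CO(\lceil\mu\rceil)$ and tensor another with an ideal sheaf of points, so as to obtain a sheaf $E\in\fW(\gamma)$. By \eqref{eq:RR} we have $\chi(F,\CO(\lceil\mu\rceil))>0$, and hence $E\in Z$. If $\mu_F<\mu$, the same argument applies to $R\Hom(E,F)$ and the summand $\CO(\lfloor\mu\rfloor)$.

By \eqref{eq:L} and $-\frac14\chi(\gamma,\gamma)=\frac12r^2\delta\ge r\delta$, the degree $N+1$ lies in the range of Theorem \ref{thm:AB}. Each non-empty stratum contributes a positive leading coefficient to \eqref{eq:HN}. Thus
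\[
P(\fM(\gamma))=\varphi(t)^{-3}-a\,t^{N+1}+\cdots,\qquad a>0 .
\]
This proves the statement on Betti numbers for primitive $\gamma$.

In general we use the theorem of Manschot and Mozgovoy \cite{MM}. It states that the generating series of the $\CI(\fM(\gamma'))$, for $\gamma'$ proportional to $\gamma$, is the character of the graded symmetric algebra on the suitably shifted spaces $IH^*(\CM(\gamma'))\otimes H^*(B\bC^*)$. The odd intersection cohomology vanishes \cite{Bou}. So
\[
P(\fM(\gamma))-\frac1{1-t}\sum_ib_{2i}\,t^i
\]
is a sum over decompositions of $\gamma$ into at least two proportional classes $\gamma_i$. Each term is $t^{\sum_{i<j}e(\gamma_i,\gamma_j)}$ times a power series with non-negative coefficients. By Lemma \ref{lem:codim} these exponents are at least $N+1$, and the statement follows.

Finally, let $\delta\ge\frac38$. If $F$ occurs in the definition of $N$ and $r_F\ge2$, then $e(F,\gamma)\ge2r(\delta-\frac18)\ge r(\delta+\frac18)$. By \eqref{eq:L} the minimum is attained by $L$.
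\end{proof}

We illustrate the theorem with $(r,c)=(4,2)$. Table \ref{tab:betti} compares $N(\gamma)$ with the Betti numbers computed in \cite{M}. For $c_2=4$ the minimum is attained by $T_{\bP^2}(-1)$ and not by a line bundle.

\begin{table}[h]
\begin{tabular}{ccc|rrrrrr}
$c_2$&$\Delta$&$N(\gamma)$&$b_0$&$b_2$&$b_4$&$b_6$&$b_8$&$b_{10}$\\ \hline
4&$5/8$&0&1&\textbf{1}&1&1&1&1\\
5&$7/8$&2&1&2&6&\textbf{10}&17&21\\
6&$9/8$&3&1&2&6&13&\textbf{27}&49\\
7&$11/8$&4&1&2&6&13&29&\textbf{55}\\ \hline
\multicolumn{3}{c|}{stable}&1&2&6&13&29&57
\end{tabular}
\medskip
\caption{Betti numbers for $r=4$ and $c=2$. The first one which differs from its stable value is in bold.}
\label{tab:betti}
\end{table}

\appendix
\section{Explicit expressions}

For $r=2$, Theorem \ref{thm:main} gives two double sums of Hecke type. With the Legendre symbol $(\frac{\cdot}3)$,
\begin{align*}
H_{2,0}&=\frac{t^2}{\varphi\,\theta(t)\,\theta(t^2)}\sum_{l\ge0}\sum_{m=-l}^l(-1)^l\Big(\frac{m+1}3\Big)\,t^{-m}q^{\frac{l(l+1)}2-\frac{m(m-1)}3},\\
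H_{2,1}&=\frac{-t^{3/2}}{\varphi\,\theta(t)\,\theta(t^2)}\sum_{l\ge0}\sum_{m=-l}^l(-1)^l\Big(\frac m3\Big)\,t^{-m}q^{\frac{l(l+1)}2-\frac{m^2+2}3}.
\end{align*}
For $c_2=1,2,3$ the second formula gives the even Betti numbers $(1)$, $(1,2,3,2,1)$ and $(1,2,6,9,12,9,6,2,1)$, in agreement with \cite{Yos}.

For $r=3$ and $c=0$ one finds
\[
\Lambda_{(0,0,0)}=1+(t^{-2}+2t^{-1}-4-t^2-t^3)\,q+O(q^2),
\]
and hence
\[
H_{3,0}=\frac{t^{9/2}}{(1-t)(1-t^2)(1-t^3)}+\frac{t^{3/2}(1+t+t^2)}{(1-t)^2(1-t^2)}\,q+O(q^2).
\]
The two terms account for $\CO^{\oplus3}$ and for the extensions of the ideal sheaf of a point by $\CO^{\oplus2}$.

If $\gcd(r,c)=1$, then $H_{r,c}$ has a simple pole at $t=1$, so $\Lambda_\lambda$ vanishes there to order $r-1$. With $\lambda$ as in Proposition \ref{prop:ss}, the Euler numbers are therefore given in every rank by
\[
\sum_n\chi_{\rm top}(\CM(r,c,n))\,q^n=\frac{(-1)^c}{r!\,(r-1)!\;\varphi^{r(r+5)/2}}\ \Big(-t\frac{\partial}{\partial t}\Big)^{r-1}\Lambda_\lambda\,\Big|_{t=1}.
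\]
The derivative simply replaces $t^{-|m|}$ by $|m|^{r-1}$ in \eqref{eq:Lambda}.

\end{document}
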